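\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{A note on an elementary approach to staircase paraproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a self-contained proof of Ciccone's bounds for paraproducts associated with staircase sets, and remove one of her hypotheses. The original proof quotes Rubio de Francia's inequality and the Carleson--Hunt theorem. Ours uses nothing deeper than Plancherel's identity and the Hardy--Littlewood maximal theorem. The square function is handled by one integration by parts. The Carleson operator is handled by a dyadic version of an argument of Fragkos and Krause, whose longest step becomes a telescoping sum.
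\end{abstract}

\maketitle

\section{Introduction}
Write $e(t):=e^{2\pi i t}$. A bounded symbol $m$ on the plane acts on Schwartz functions $f,g\in\mathscr S(\R)$ through
\[
B_m(f,g)(x):=\iint m(\xi,\eta)\widehat f(\xi)\widehat g(\eta)e((\xi+\eta)x)\dd\xi\dd\eta .
\]
The basic problem is to decide when
\begin{equation}\label{bound}
\|B_m(f,g)\|_{p_3'}\le C\|f\|_{p_1}\|g\|_{p_2},
\end{equation}
where, here and below,
\begin{equation}\label{exponents}
1<p_1,p_2,p_3<\infty,\qquad \frac1{p_1}+\frac1{p_2}+\frac1{p_3}=1 .
\end{equation}

Among indicator functions of convex sets, such bounds were obtained for half-planes by Lacey and Thiele \cite{LT97}, for the parabola by Muscalu \cite{M00}, for the disc by Grafakos and Li \cite{GL06}, and for a lacunary polygon by Demeter and Gautam \cite{DG12}. Where the boundary becomes horizontal or vertical, an inscribed staircase has to be estimated separately. Saari and Thiele \cite{ST23} did this for an exponential curve by means of variational inequalities. Ciccone \cite{C25} then treated a large class of staircases and applied the result to hyperbolas, polygons and other curves. This note concerns her theorem on staircases.

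Let $\mathtt a=\{a_j\}_{j\ge0}$ and $\mathtt b=\{b_j\}_{j\ge0}$ be strictly decreasing real sequences, and put
\[
A_j:=[a_{j+1},a_j),\qquad
m_{\mathtt{a,b}}(\xi,\eta):=\sum_{j\ge1}\one_{A_j}(\xi)\one_{[b_j,b_0)}(\eta).
\]
Up to a reflection of the intervals, the two hypotheses of \cite{C25} are as follows.
\begin{itemize}
\item[(Hyp 1)] The intervals $A_j+[b_j,b_0)$, $j\ge1$, can be sorted into $n<\infty$ families, each made of pairwise disjoint intervals.
\item[(Hyp 2)] The limit $b_\infty:=\lim b_j$ is finite, and the intervals $A_j+(b_\infty,b_j)$, $j\ge0$, can be sorted in the same way.
\end{itemize}
For an interval $\omega$ and a family of intervals $\Omega$, let
\[
P_\omega f:=(\one_\omega\widehat f\,)^\vee,\qquad
S_\Omega f:=\Big(\sum_{\omega\in\Omega}|P_\omega f|^2\Big)^{1/2},\qquad
\mathscr Cf:=\sup_\omega|P_\omega f|,
\]
the supremum being over all intervals. We write $S$ for the square function of $\{A_j\}_{j\ge0}$. If $\mathtt a$ is Littlewood--Paley in the sense of \cite{C25}, then by definition $S$ is bounded on $L^p$ for every $1<p<\infty$. This is all we use of that notion.

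\begin{thm}\label{main}
Assume \textup{(Hyp 1)} or \textup{(Hyp 2)}, and let $m=m_{\mathtt{a,b}}$.
\begin{itemize}
\item[(i)] If \eqref{exponents} holds and $p_1,p_3\ge2$, then \eqref{bound} holds with $C=C(p_1,p_2,n)$.
\item[(ii)] If $\mathtt a$ is Littlewood--Paley, then \eqref{bound} holds in the whole range \eqref{exponents}, with $C=C(p_1,p_2,n,\mathtt a)$.
\end{itemize}
\end{thm}

This contains all three assertions of \cite[Theorem 1]{C25}. There the case $p_3<2$ requires a further Littlewood--Paley assumption on the intervals in (Hyp 1) or (Hyp 2), which turns out to be unnecessary.

Ciccone's proof is an application of H\"older's inequality, and we keep that step. Its difficulty lies in the two results it quotes, due respectively to Rubio de Francia \cite{R85} and to Carleson and Hunt \cite{C66,H68}.

\begin{thm}\label{rdf}
If $\Omega$ consists of pairwise disjoint bounded intervals and $2\le p<\infty$, then $\|S_\Omega f\|_p\le C_p\|f\|_p$ for all $f\in\mathscr S(\R)$.
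\end{thm}

\begin{thm}\label{ch}
If $1<p<\infty$, then $\|\mathscr Cf\|_p\le C_p\|f\|_p$ for all $f\in\mathscr S(\R)$.
\end{thm}

We prove both, and it is the complete proof of Theorem \ref{main} that we claim to simplify. Theorem \ref{ch} cannot be bypassed, since it follows from Theorem \ref{main}(i); see Section \ref{sec:further}. A reader who prefers to quote it can stop after Section \ref{sec:rdf}.

The original proof of Theorem \ref{rdf} uses Littlewood--Paley theory to pass to well-distributed intervals, smooths the cut-offs, and then estimates a vector-valued singular integral. Time-frequency treatments are given in \cite{L07,DFPR25}. We work directly with the sharp cut-offs: locally, each $P_\omega f$ is a sum of two exponentials plus a remainder controlled by Plancherel's identity. We have not seen this argument before, although setting aside a span of exponentials locally is also the idea of the multi-frequency Calder\'on--Zygmund decomposition \cite{NOT10}.

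After the proofs of Theorem \ref{ch} by Fefferman \cite{F73}, and by Lacey and Thiele \cite{LT00} for $p=2$, the shortest one we know is that of Fragkos and Krause \cite{FK26}. We follow their scheme. In particular, Steps 1 and 3 of Section \ref{sec:ch} are their arguments, transcribed for dyadic intervals. Our change is to apply the scheme to Petermichl's dyadic shift \cite{P00}. Their Proposition 1, which takes an iterated stopping time, three lemmas and BMO bounds for maximal truncations, is then replaced by the convexity argument of Step 2, a discrete relative of Tanaka's formula for local time. Unlike \cite{FK26}, we do not track the dependence on $p$.

\subsection*{Structure}
Section \ref{sec:para} deduces Theorem \ref{main} from Theorems \ref{rdf} and \ref{ch}, which are proved in Sections \ref{sec:rdf} and \ref{sec:ch}. Section \ref{sec:further} contains the converse implication and is not needed for the proof. Throughout, $\av{u}_I$ is the mean of $u$ over $I$, and $M$ is the uncentred Hardy--Littlewood maximal operator, which is bounded on $L^r$ for $r>1$.

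\section{Boundedness of the staircase paraproducts}\label{sec:para}

\subsubsection*{Proof of Theorem \ref{main}}
Suppose that, for $j$ in some index set, $\omega_j$ are intervals with
\begin{equation}\label{band}
A_j+\omega_j\subseteq\bigcup_{|k-j|<n}A_k .
\end{equation}
The Fourier transform of $P_{A_j}f\,P_{\omega_j}g\in L^2$ vanishes almost everywhere outside this union. Hence, for $h\in\mathscr S(\R)$,
\begin{equation}\label{holder}
\begin{split}
\Big|\int\sum_jP_{A_j}f\,P_{\omega_j}g\;\overline h\,\Big|
&\le\int\mathscr Cg\sum_{|k-j|<n}|P_{A_j}f|\,|P_{A_k}h|\\
&\le 2n\,\|Sf\|_{p_1}\|\mathscr Cg\|_{p_2}\|Sh\|_{p_3}.
\end{split}
\end{equation}
The series on the left converges absolutely and uniformly, as $\widehat f,\widehat g\in L^1$. Apply Theorem \ref{ch} to $g$. To $f$ and $h$, apply Theorem \ref{rdf} in case (i) and the assumption on $\mathtt a$ in case (ii). By duality, $\sum_jP_{A_j}f\,P_{\omega_j}g$ satisfies the desired bound.

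It remains to arrange \eqref{band}. Modulating $g$ allows us to translate $\mathtt b$. Note also that any $n+1$ of the intervals in the hypothesis have empty intersection.

Under (Hyp 1), take $b_0=0$ and $\omega_j=[b_j,0)$, so that
\[
B_m(f,g)=\sum_{j\ge1}P_{A_j}f\,P_{\omega_j}g,\qquad A_j+\omega_j=[a_{j+1}+b_j,a_j).
\]
Both endpoints decrease with $j$. Intersecting the intervals with indices $j,\dots,j+n$ gives $a_{j+1}+b_j\ge a_{j+n}$, and \eqref{band} follows.

Under (Hyp 2), take $b_\infty=0$ and $\omega_j=(0,b_j)$, so that $A_j+\omega_j=(a_{j+1},a_j+b_j)$. For $j\ge n$, intersecting the intervals with indices $j-n,\dots,j$ gives $a_j+b_j\le a_{j-n+1}$, and again \eqref{band} follows. With $a_\infty:=\lim a_j\ge-\infty$,
\[
B_m(f,g)=\sum_{1\le j<n}P_{A_j}f\,P_{[b_j,b_0)}g+P_{(a_\infty,a_n)}f\,P_{(0,b_0)}g-\sum_{j\ge n}P_{A_j}f\,P_{\omega_j}g .
\]
The last sum is covered by \eqref{holder}. Each of the other $n$ terms is at most $\mathscr Cf\,\mathscr Cg$ in modulus, and is covered by H\"older's inequality and Theorem \ref{ch}.\qed

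\section{Proof of Theorem \ref{rdf}}\label{sec:rdf}

The following standard good-$\lambda$ argument, in the integrated form familiar from Garsia's book \cite{G73}, is used here and in the next section.

\begin{lem}\label{stop}
Let $1<r<\infty$ and $D\ge1$. Let $u,w\ge0$ with $u\in L^1\cap L^\infty(\R)$, and suppose that
\[
\int_I\big(u-D\av u_I\big)_+\le\int_Iw\qquad\text{for every dyadic interval }I.
\]
Then $\|u\|_r\le C(r,D)\|w\|_r$.
\end{lem}

\begin{proof}
For $\lambda>0$, the maximal dyadic intervals with $\av u_I>\lambda$ are disjoint, lie in $\{Mu>\lambda\}$, and satisfy $\av u_I\le2\lambda$. Outside them $u\le\lambda$ almost everywhere. Thus
\[
\int(u-2D\lambda)_+\le\int_{\{Mu>\lambda\}}w .
\]
Integration against $\lambda^{r-2}\dd\lambda$ yields
\[
\|u\|_r^r\le r(2D)^{r-1}\int w\,(Mu)^{r-1}\lesssim_{r,D}\|w\|_r\|u\|_r^{r-1}.\qedhere
\]
\end{proof}

We also need an absolute constant $C_0\geq1$ such that
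\begin{equation}\label{two}
\sup_I|V|^2\le C_0\av{|V|^2}_I
\end{equation}
for every bounded interval $I$ and every linear combination $V$ of two exponentials $e(\alpha x)$, $e(\beta x)$ with real $\alpha\ne\beta$. After an affine change of variable and multiplication by a unimodular function, $I=[-1,1]$ and $V=c_1\cos\theta x+c_2\sin\theta x$ with $\theta>0$. The two summands are orthogonal on $I$. The means of $\cos^2\theta x$ and $\sin^2\theta x$ are $\frac12(1\pm\frac{\sin2\theta}{2\theta})$, which are $\gtrsim1$ and $\gtrsim\min(1,\theta^2)$ respectively. Up to a constant they dominate the corresponding suprema, and \eqref{two} follows.

\subsubsection*{Proof of Theorem \ref{rdf}}
The case $p=2$ is Plancherel's identity, so let $p>2$. By monotone convergence we may take $\Omega$ finite. Then $u:=(S_\Omega f)^2\in L^1\cap L^\infty$.

Fix an interval $I$ with centre $c$. Put $z:=c+i|I|$ and $F(x):=f(x)/(x-z)$. Then $F\in\mathscr S(\R)$ and $\widehat f=\frac i{2\pi}(\widehat F)'-z\widehat F$. If $\omega$ has endpoints $\alpha<\beta$, integration by parts gives
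\begin{equation}\label{parts}
\begin{gathered}
P_\omega f(x)=(x-z)P_\omega F(x)+V_\omega(x),\\
V_\omega(x):=\tfrac i{2\pi}\big(\widehat F(\beta)e(\beta x)-\widehat F(\alpha)e(\alpha x)\big).
\end{gathered}
\end{equation}
Set $\rho(x):=|x-z|^2S_\Omega F(x)^2$ and $v:=\sum_\omega|V_\omega|^2$. By Plancherel's identity,
\[
\av\rho_I\le\tfrac54|I|\,\|F\|_2^2=\frac54\int\frac{|I|\,|f(y)|^2}{(y-c)^2+|I|^2}\dd y\lesssim\inf_IM(|f|^2).
\]
From \eqref{parts} we have $u\le2\rho+2v$ and $v\le2\rho+2u$. Applying \eqref{two} to each $V_\omega$, we find that on $I$
\[
u\le2\rho+2C_0\av v_I\le2\rho+4C_0\av\rho_I+4C_0\av u_I .
\]
Therefore
\[
\int_I\big(u-4C_0\av u_I\big)_+\lesssim\int_I\rho\lesssim\int_IM(|f|^2).
\]
Lemma \ref{stop} with $r=p/2$ gives $\|u\|_{p/2}\lesssim_p\|M(|f|^2)\|_{p/2}\lesssim_p\|f\|_p^2$.\qed

\section{Proof of Theorem \ref{ch}}\label{sec:ch}

Write $f_\xi(x):=e(-\xi x)f(x)$. For an interval $I$ with left half $I^-$ and right half $I^+$, let
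\[
\varphi_I:=\one_{I^-}-\one_{I^+},\qquad\psi_I:=\varphi_{I^-}-\varphi_{I^+}.
\]
Let $\mathcal D$ be the finite family of dyadic intervals $I\subseteq[0,1)$ with $|I|>2^{-N}$, and define
\[
Tf:=\sum_{I\in\mathcal D}\av{f\varphi_I}_I\,\psi_I,\qquad\mathscr Tf:=\sup_{\xi\in\R}|T(f_\xi)|.
\]
In Steps 1--3 we prove that, uniformly in $N$,
\begin{equation}\label{model}
\|\mathscr Tf\|_p\lesssim_p\|f\|_p\qquad\text{for $f\in L^p$ supported in $[0,1)$.}
\end{equation}
Step 4 recovers $\mathscr C$ by averaging.

Fix $1<q<\min(p,2)$ and let $G:=\{M(|f|^q)\le1\}$. Call $I\in\mathcal D$ \emph{good} if it meets $G$. In that case $\av{|f|^q}_I\le1$, hence $\av{|f|}_I\le1$, and every member of $\mathcal D$ containing $I$ is good. Set
\[
d_I(\xi):=\av{f_\xi\varphi_I}_I,\qquad c_I(\xi):=\tfrac12\max_\pm|\av{f_\xi}_{I^\pm}| .
\]
Then $|d_I(\xi)|\le2c_I(\xi)$ and $c_I(\xi)\le\av{|f|}_I$. The parameter $\delta$ runs through $2^{-1},2^{-2},\dots$, and $R=R_\delta:=2(2/\delta)^{q'}$.

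\subsection*{Step 1. Representative frequencies}
Call $(I,\xi)$ \emph{$\delta$-large} if $I$ is good and $c_I(\xi)>\delta$. We build a set $\mathcal P_\delta$ of such pairs by going through $\mathcal D$ in order of decreasing length. At $I$, we keep adding $\delta$-large pairs $(I,\xi)$ for as long as there is one satisfying $|\xi-\nu||I|>R$ for all previously chosen $(K,\nu)$ with $K\supseteq I$. The process stops, because $c_I(\xi)\to0$ as $|\xi|\to\infty$. By construction:
\begin{itemize}
\item[(a)] every $\delta$-large $(I,\xi)$ has some $(K,\nu)\in\mathcal P_\delta$ with $I\subseteq K$ and $|\xi-\nu||I|\le R$;
\item[(b)] distinct $(K,\nu),(K',\nu')\in\mathcal P_\delta$ with $K'\subseteq K$ satisfy $|\nu-\nu'||K'|>R$.
\end{itemize}
We claim that
\begin{equation}\label{count}
\sum_{(K,\nu)\in\mathcal P_\delta}|K|\le R\,|\{Mf>\delta\}| .
\end{equation}
Let $\sigma(J)$ be the sum of $|K|$ over the chosen pairs with $K\subseteq J$, and let $\Lambda:=\max_{J\in\mathcal D}\sigma(J)/|J|$. Every chosen $K$ lies in $\{Mf>\delta\}$. Summing over the maximal ones, we see that it suffices to prove $\Lambda\le R$.

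We may assume $\Lambda>0$. Then an interval $J$ attaining the maximum is good. Let $\tilde f:=f\one_{\{|f|\le t\}}$, where $t^{q-1}=2/\delta$. For good $K$,
\[
\av{|f-\tilde f|}_K\le t^{1-q}=\delta/2,\qquad\av{|\tilde f|^2}_K\le t^{2-q}.
\]
So each chosen pair $(K,\nu)$ has a half $K^\nu$ of $K$ with $|\int_{K^\nu}\tilde f_\nu|>\delta|K|/2$. For suitable unimodular coefficients, the function
\[
\Phi(y):=\sum_{(K,\nu)\in\mathcal P_\delta,\ K\subseteq J}\epsilon_{K,\nu}\,e(\nu y)\one_{K^\nu}(y)
\]
therefore satisfies $|\int\tilde f\,\overline\Phi|\ge\delta\sigma(J)/2$. By (b), the inner product of two distinct summands with $K'\subseteq K$ has modulus at most $1/(\pi|\nu-\nu'|)\le|K'|/(\pi R)$. Hence
\[
\|\Phi\|_2^2\le\sigma(J)+\frac2{\pi R}\sum_{(K,\nu)\in\mathcal P_\delta,\ K\subseteq J}\sigma(K)\le\Big(1+\frac\Lambda R\Big)\sigma(J).
\]
The Cauchy--Schwarz inequality on $J$ now gives
\[
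\Lambda\le4\delta^{-2}t^{2-q}\Big(1+\frac\Lambda R\Big)=\frac R2+\frac\Lambda2,
\]
which proves \eqref{count}.

\subsection*{Step 2. Intervals with small averages}
Fix $(K,\nu)\in\mathcal P_\delta$. Put $\alpha_I:=d_I(\nu)$ if $I\subseteq K$ is good and $c_I(\nu)\le3\delta$, and $\alpha_I:=0$ for all other dyadic intervals. We show that $X=X_{\delta,K,\nu}:=\sum_I\alpha_I\psi_I$ satisfies
\begin{equation}\label{small}
\|X\|_r\lesssim_r\delta^{1/2}|K|^{1/r},\qquad1<r<\infty .
\end{equation}
Consider the convex function on $\mathbb C$ given by
\[
\Theta(z):=\begin{cases}|z|^2,&|z|\le6\delta,\\12\delta|z|-36\delta^2,&|z|>6\delta.\end{cases}
\]
It satisfies $0\le\Theta(z)\le12\delta|z|$. For every $I\in\mathcal D$,
\[
|\alpha_I|^2\le\tfrac12\Theta(\av{f_\nu}_{I^-})+\tfrac12\Theta(\av{f_\nu}_{I^+})-\Theta(\av{f_\nu}_I).
\]
Indeed, the right side is nonnegative by convexity. If $c_I(\nu)\le3\delta$, it equals $|d_I(\nu)|^2$ by the parallelogram law. Multiply by $|I|$ and sum over the $I\in\mathcal D$ contained in a good interval $J$. The sum telescopes, and we get
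\begin{equation}\label{pack}
\sum_{I\subseteq J}|\alpha_I|^2|I|\le\sum_{I\subseteq J,\ |I|=2^{-N}}|I|\,\Theta(\av{f_\nu}_I)\le12\delta\int_J|f|\le12\delta|J| .
\end{equation}
If a dyadic $J\subseteq K$ is not good, the left side of \eqref{pack} vanishes. In particular $|\alpha_I|^2\le12\delta$ for all $I$. For dyadic $J\subseteq K$ with parent $\widehat J$, orthogonality of the Haar functions gives
\[
\int_J|X-\av X_J|^2=|\alpha_{\widehat J}|^2|J|+\sum_{I\subseteq J}|\alpha_I|^2|I|\le24\delta|J| .
\]
Moreover, $|X|-\av{|X|}_J\le|X-\av X_J|$, and $X$ is supported in $K$ with mean zero. Thus Lemma \ref{stop} applies with $u=|X|$, $D=1$ and $w=5\delta^{1/2}\one_K$, and yields \eqref{small}.

\subsection*{Step 3. Summation over blocks of scales}
Let $E$ be the union of the sets $\{MX_{\delta,K,\nu}>\delta^{1/4}\}$ over all $\delta$ and all $(K,\nu)\in\mathcal P_\delta$. Take $r:=4(q'+p+1)$. Chebyshev's inequality, \eqref{small} and \eqref{count} give
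\begin{equation}\label{exc}
|E|\lesssim\sum_\delta\delta^{r/4}R_\delta\,|\{Mf>\delta\}|\lesssim\sum_\delta\delta^{p+1}|\{Mf>\delta\}| .
\end{equation}
We show that $\mathscr Tf$ is bounded on $G\setminus E$ by a constant depending only on $q$.

Fix $x\in[0,1)\cap(G\setminus E)$ and $\xi\in\R$. Let $I_0\supset\dots\supset I_{N-1}$ be the members of $\mathcal D$ containing $x$. All of them are good, and
\[
T(f_\xi)(x)=\sum_jd_{I_j}(\xi)\psi_{I_j}(x).
\]
The numbers $\mu_j:=\max_{k\le j}c_{I_k}(\xi)$ are nondecreasing and at most $1$. Indices with $\mu_j=0$ contribute nothing. The others fall into blocks $\{j:\delta<\mu_j\le2\delta\}$.

Let $\{j_0,\dots,j_1\}$ be a nonempty block. Then $c_{I_j}(\xi)\le2\delta$ throughout the block, and $(I_{j_0},\xi)$ is $\delta$-large. Choose $(K,\nu)$ for this pair by (a), and set
\[
\zeta:=e((\nu-\xi)x),\qquad L_\delta:=\lceil\log_2(2\pi R_\delta/\delta)\rceil .
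\]
The indices of the block with $j<j_0+L_\delta$ contribute at most $4\delta L_\delta$. For the remaining ones,
\[
\av{|f_\xi-\zeta f_\nu|}_{I_j}\le2\pi|\xi-\nu||I_j|\le\delta\,2^{j_0+L_\delta-j}.
\]
Hence $c_{I_j}(\nu)\le3\delta$, so that $d_{I_j}(\nu)$ is the coefficient $\alpha_{I_j}$ of $X=X_{\delta,K,\nu}$. Also, replacing $d_{I_j}(\xi)$ by $\zeta\alpha_{I_j}$ for all these indices costs at most $2\delta$ in total.

A partial sum $\sum_{j\le k}\alpha_{I_j}\psi_{I_j}(x)$ is the mean of $X$ over the dyadic interval of length $2^{-k-2}$ containing $x$. Since $x\notin E$, its modulus is at most $\delta^{1/4}$. Our sum is a difference of two such partial sums. Adding up the blocks, we obtain
\[
|T(f_\xi)(x)|\le\sum_\delta\big(4\delta L_\delta+2\delta+2\delta^{1/4}\big)=:C_q<\infty .
\]
Applying this and \eqref{exc} to $f/\lambda$ gives
\[
|\{\mathscr Tf>C_q\lambda\}|\lesssim|\{M(|f|^q)>\lambda^q\}|+\sum_\delta\delta^{p+1}|\{Mf>\delta\lambda\}| .
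\]
Integrate against $\lambda^{p-1}\dd\lambda$. Since $p>q>1$, the maximal theorem yields \eqref{model}.

\subsection*{Step 4. Averaging}
This is Petermichl's computation \cite{P00}. Take $N=2k$. Let $T_{s,\ell}$ be the sum of the copies of $T$ transplanted to the intervals $s+\ell[j,j+1)$, $j\in\mathbb Z$. These intervals are disjoint, and affine changes of variable preserve the family of modulations up to unimodular constants. So \eqref{model} gives
\begin{equation}\label{copies}
\big\|\sup_\xi|T_{s,\ell}(f_\xi)|\big\|_p\lesssim_p\|f\|_p,\qquad f\in\mathscr S(\R).
\end{equation}
Let $\varphi:=\varphi_{[0,1)}$, $\psi:=\psi_{[0,1)}$ and $\kappa(v):=\int\psi(v+y)\varphi(y)\dd y$. As $\psi$ is even and $\varphi$ is odd about $1/2$, the function $\kappa$ is odd. Also
\[
\int_0^\infty\kappa=\int_0^1\psi(x)\min(x,1-x)\dd x=-\frac18 .
\]
Averaging over $s\in[0,\ell)$ turns the part of $T_{s,\ell}$ at scale $t$ into convolution with $t^{-1}\kappa(\cdot/t)$. Thus, for $g\in\mathscr S(\R)$,
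\[
\int_{2^{k-1}}^{2^k}\frac1\ell\int_0^\ell T_{s,\ell}g(x)\dd s\,\frac{\mathrm d\ell}\ell
=\int_{2^{-k}}^{2^k}\int_0^\infty\kappa\Big(\frac vt\Big)\big(g(x-v)-g(x+v)\big)\dd v\,\frac{\mathrm dt}{t^2}.
\]
The integral on the right converges absolutely over all $t,v>0$. As $k\to\infty$, it tends to $-\frac\pi8Hg(x)$, where $H$ is the Hilbert transform. Fatou's lemma, Minkowski's inequality and \eqref{copies} now show that
\[
\big\|\sup_\xi|H(f_\xi)|\big\|_p\lesssim_p\|f\|_p .
\]
Finally, $H$ has symbol $-i\operatorname{sgn}$, so
\[
P_{(\alpha,\beta)}f(x)=\tfrac i2\big(e(\alpha x)H(f_\alpha)(x)-e(\beta x)H(f_\beta)(x)\big).
\]
Hence $\mathscr Cf\le\sup_\xi|H(f_\xi)|$, and Theorem \ref{ch} follows.\qed

\section{Further remarks}\label{sec:further}

\subsection*{Theorem \ref{main} implies Theorem \ref{ch}}
Given $1<p_2<\infty$, take $p_1=p_3=2p_2'$, and let $C$ be the constant of Theorem \ref{main}(i) for $n=2$. Extend arbitrary numbers $b_0>\dots>b_N$ to a bounded strictly decreasing sequence, and put $a_j:=-jR$. For large $R$, both hypotheses hold with $n=2$.

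Let $g_j:=P_{[b_j,b_0)}g$ and $g^*:=\max_{1\le j\le N}|g_j|$. Take $\phi_1,\dots,\phi_N\in C_c^\infty$ with disjoint supports, and set $f(x):=\sum_je(\xi_jx)\phi_j(x)$, where $\xi_j$ is the midpoint of $A_j$. For $|\xi|<R/2$ we have $m_{\mathtt{a,b}}(\xi_j+\xi,\eta)=\one_{[b_j,b_0)}(\eta)$. Hence
\[
B_{m_{\mathtt{a,b}}}(f,g)-\sum_je(\xi_j\,\cdot)\phi_jg_j\longrightarrow0
\]
uniformly as $R\to\infty$, and Fatou's lemma gives
\[
\Big\|\sum_j|\phi_jg_j|\Big\|_{p_3'}\le C\Big\|\sum_j|\phi_j|\Big\|_{p_1}\|g\|_{p_2}.
\]
By approximation, this extends to $\phi_j=(g^*)^{p_2/p_1}\one_{E_j}$, where the sets $E_j$ partition a bounded interval and $|g_j|=g^*$ on $E_j$. Letting the interval grow, we get $\|g^*\|_{p_2}\le C\|g\|_{p_2}$. Since the $b_j$ were arbitrary, $\|\mathscr Cg\|_{p_2}\le2C\|g\|_{p_2}$.

\subsection*{Convex curves}
The passage in \cite{C25} from staircases to epigraphs of curves relies in addition on uniform estimates for operators of bilinear Hilbert transform type. That part of \cite{C25} is not simplified here.

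\end{document}
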